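\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\rd}{\mathfrak{r}}
\newcommand{\sd}{\mathfrak{s}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\dist}[1]{\langle #1\rangle}

\title{Edgeworth expansions of all orders for volatility models\\ with arbitrary innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
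\maketitle

\begin{abstract}
The cumulative returns of a stationary Garch process of any order with non-constant volatility admit Edgeworth expansions of every order that their moments allow, in the Kolmogorov and in the Wasserstein metric. No smoothness or non-lattice condition is imposed on the innovations, and the exponent of the remainder is exact. The proof rests on a theorem for Bernoulli shifts which extends the one-term expansion of Jirak (2023) to all orders and weakens its hypotheses. We also treat augmented Garch processes, iterated random functions, functions of linear processes and Volterra processes.
\end{abstract}

\section{Introduction}

Let $(X_k)_{k\in\Z}$ be a stationary sequence of centred random variables, and put
\[
S_n=X_1+\dots+X_n,\qquad F_n(x)=\P(S_n\le x\sqrt n).
\]
For independent summands that have $p\ge3$ moments and satisfy Cram\'er's condition, the Edgeworth expansion $\Psi_n$ formed from the first $\lfloor p\rfloor$ cumulants obeys
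\begin{equation}\label{eq:classical}
\sup_{x\in\R}|F_n(x)-\Psi_n(x)|=o\big(n^{1-p/2}\big),
\end{equation}
see \cite[Chapter VI]{Pe}. Smoothness cannot simply be dropped: if $X_1$ takes $d+1$ values, then $S_n$ has atoms of size at least $cn^{-d/2}$. What survives for discrete laws depends on Diophantine properties of the atoms \cite{AP,Bo,DF}.

Under weak dependence, G\"otze and Hipp \cite{GH83} and Lahiri \cite{La} obtained higher order expansions from a conditional Cram\'er condition. Its verification for time series in \cite{GH94} uses a density of the innovations. Spectral methods give one-term expansions for Lipschitz recursions \cite{HP}, and higher order expansions when twisted transfer operators can be bounded at high frequencies \cite{CP,FL,FP}; see \cite{DQ,Ha} for recent developments. For functions of i.i.d.\ innovations, the Berry--Esseen bound is now known under a sharp dependence condition \cite{J26}, and \cite{JWZ} reduces the first correction term to an estimate for the characteristic function away from zero. On this basis, Jirak \cite{J23} proved the one-term expansion with remainder $o(n^{-1/2})$, assuming more than three moments, a small ball condition and a non-lattice condition. He verified these conditions for several classes of volatility models.

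Our motivation comes from the same models, in which the returns are $Y_k=\epsilon_kV_k$ with a predictable volatility $V_k$. When options are priced on a tree, or by resampling residuals, the innovations $\epsilon_k$ take finitely many values. The independent case suggests that expansions must then break down at some finite order.

Our main contribution is to show that they do not. \emph{For every stationary Garch process with non-constant volatility, $\E|Y_0|^p<\infty$ alone implies \eqref{eq:classical} for $X_k=Y_k$, whatever the law of the centred innovations} (Theorem \ref{thm:garch}). The same rate holds in the Wasserstein metric, and the exponent of the remainder is exactly the one dictated by the tail of $Y_0$. The result includes models in which every $S_n$ is purely atomic, so that Cram\'er's condition fails for all $n$.

The smoothing comes from the memory of the volatility. The effect of one innovation fades gradually, and so passes through every small scale. This idea is related to Dolgopyat's use of the temporal distance function \cite{Do}. It is not enough for Arch models whose innovations have an atom at zero, since these forget their past in finite time. There we reach the small scales by integer combinations of values of the volatility, using Dirichlet's box principle and the infinite Taylor series of the square root. Example \ref{ex:sharp} shows that the result is false without the square root.

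Section \ref{sec:main} contains the global results for Bernoulli shifts, and Section \ref{sec:vola} the results for volatility models. They are proved in Sections \ref{sec:proofs} and \ref{sec:proofs:vola}, respectively.

\section{Setup and main global results}\label{sec:main}

We write $\|\cdot\|_p$ for the $L^p$ norm and $\E_\FF$ for conditional expectation. Positive constants $c,C$ may change from line to line. Let $(\epsilon_k)_{k\in\Z}$ be i.i.d., let $(\epsilon'_k)_{k\in\Z}$ be an independent copy, and put $\EE_k=\sigma(\epsilon_j,\,j\le k)$. We consider time-homogeneous Bernoulli shifts
\[
X_k=g(\epsilon_k,\epsilon_{k-1},\dots).
\]
For any function of the innovations, a prime indicates that $\epsilon_0$ is replaced by $\epsilon_0'$, and a star that $\epsilon_j$ is replaced by $\epsilon_j'$ for all $j\le0$. As in \cite{Wu,J23}, dependence is measured by $\vartheta_k(p)=\|X_k-X_k^*\|_p$.

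\begin{assumption}\label{ass:A}
For some real numbers $p\ge3$ and $b>p-1$,
\begin{itemize}
\item[\bf(A1)] $\E|X_0|^p<\infty$ and $\E X_0=0$,
\item[\bf(A2)] $\vartheta_k(p)=O(k^{-b})$.
\end{itemize}
\end{assumption}

Let $s=\lfloor p\rfloor$ and $\kappa_{j,n}=n^{-1}\cum_j(S_n)$, where $\cum_j$ is the $j$-th cumulant. The Edgeworth expansion $\Psi_n$ is the function with $\Psi_n(-\infty)=0$ and Fourier--Stieltjes transform
\[
\psi_n(u)=e^{-\kappa_{2,n}u^2/2}\sum_{l=0}^{s-2}\frac{P_{l,n}(\ic u)}{n^{l/2}},\qquad\text{where}\quad
\sum_{l\ge0}z^lP_{l,n}(v)=\exp\Big(\sum_{j=3}^s\frac{\kappa_{j,n}}{j!}v^jz^{j-2}\Big).
\]
The arithmetic of $S_n$ is governed by the total effect of one innovation. Put
\[
D=\sum_{k\ge0}(X_k-X_k'),\qquad \rho(\xi)=1-\E\cos(\xi D).
\]
The series converges in $L^p$, and $D$ is symmetric.

\begin{assumption}\label{ass:C}\
\begin{itemize}
\item[\bf(C1)] $\rho(\xi)>0$ for all $\xi\ne0$.
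\item[\bf(C2)] If $p>3$, then $\liminf_{\xi\to\infty}\xi^\theta\rho(\xi)>0$ for some $\theta\ge0$ with $b\big(1-\theta(p-3)/2\big)>p-1$.
\end{itemize}
\end{assumption}

Condition (C2) is a weak Cram\'er condition of the kind used in \cite{CP,AP,Bo}, here imposed on $D$.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:A} and \ref{ass:C}, the numbers $\kappa_{j,n}$, $j\le s$, are bounded, $\kappa_{2,n}\to\sd^2>0$, and
\begin{equation}\label{eq:main}
\sup_{x\in\R}|F_n(x)-\Psi_n(x)|+\int_\R|F_n(x)-\Psi_n(x)|\,dx=o\big(n^{1-p/2}\big).
\end{equation}
\end{theorem}

The integral is the Wasserstein distance $W_1$ in its dual form, so it bounds the error for all $1$-Lipschitz pay-offs. The hypotheses of the main theorem of \cite{J23} imply ours with $p=b=3$ (Lemma \ref{lem:basic}). Hence, for time-homogeneous shifts, the case $p=3$ already contains that expansion, with three moments and without the small ball condition. When $\vartheta_k(p)$ decays geometrically, (C2) only requires $\theta(p-3)<2$, and this is sharp by Example \ref{ex:sharp}. We do not claim that the exponent $b$ is optimal.

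Our aim is to verify Assumption \ref{ass:C} for all $p$ at once, by showing that
\begin{equation}\label{eq:Cinf}
\liminf_{\xi\to\infty}\xi^\theta\rho(\xi)>0\quad\text{for every }\theta>0.
\end{equation}
This implies (C1) as well, because $\rho(k\xi)\le k^2\rho(\xi)$ for integers $k$. The small ball condition of \cite{J23} asks that the influence of the past can be arbitrarily small. The next condition asks that a part of $D$ can have any prescribed small size. It needs no accompanying non-lattice condition.

\begin{assumption}\label{ass:S}
For every $\delta>0$ and all sufficiently small $r>0$, there are a $\sigma$-algebra $\FF$ and an event $\Ac\in\FF$ such that, with $\bar D=D-\E_\FF D$,
\[
\P(\Ac)\ge r^\delta,\qquad \E[\bar D^2\mid\Ac]\ge r^{2+\delta},\qquad \E\big[|\bar D|^3\mid\Ac\big]\le r^{3-\delta}.
\]
\end{assumption}

\begin{theorem}\label{thm:small}
Assumptions \ref{ass:A} and \ref{ass:S} imply \eqref{eq:Cinf}, and hence \eqref{eq:main}.
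\end{theorem}

In the opposite direction, a small remainder forces moments.

\begin{theorem}\label{thm:converse}
Let $X_0\in L^2$ be centred, and let $\vartheta_k(2)$ decay faster than every power of $k$. Suppose that, for some $p>2$ and every $\delta>0$, $\P(|S_n|>n^{1/2+\delta})=O(n^{1-p/2})$. Then $\E|D|^q<\infty$ for all $q<p$.
\end{theorem}

The tail hypothesis holds whenever $F_n$ is uniformly within $O(n^{1-p/2})$ of an Edgeworth expansion of any fixed order with bounded coefficients.

\section{Volatility models}\label{sec:vola}

The returns have the form
\[
Y_k=\epsilon_kV_k,\qquad V_k\text{ is }\EE_{k-1}\text{-measurable},
\]
where $\epsilon_0$ is real, centred and not identically zero. Our $V_k$ is the $V_{k-1}$ of \cite{J23}. Unless stated otherwise, $X_k=Y_k$. In contrast to \cite{J23}, we do not consider drifts that depend on $n$.

\subsection{Garch and augmented Garch}

The Garch model of \cite{Bol}, of arbitrary orders, can be written as
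\begin{equation}\label{eq:garch}
V_k^2=\omega+\sum_{i=1}^{\rd}(\alpha_i\epsilon_{k-i}^2+\beta_i)V_{k-i}^2,\qquad\omega>0,\quad\alpha_i,\beta_i\ge0.
\end{equation}
Here and in \eqref{eq:aug} we consider the stationary solution obtained by iterating the recursion into the infinite past, and we assume that it is finite. The volatility is non-constant exactly when $\epsilon_0^2$ is non-constant and some $\alpha_i$ is positive. Otherwise the returns are i.i.d., and the classical obstructions apply.

\begin{theorem}\label{thm:garch}
Let $V_k$ be given by \eqref{eq:garch} and be non-constant.
\begin{itemize}
\item[(i)] If $\E|Y_0|^p<\infty$ for some $p\ge3$, then \eqref{eq:Cinf} and \eqref{eq:main} hold.
\item[(ii)] If $p^*=\sup\{p:\E|Y_0|^p<\infty\}$ lies in $(3,\infty)$, and $\Psi_n$ is formed from all cumulants of order less than $p^*$, then
\[
\limsup_{n\to\infty}\frac{\log\sup_x|F_n(x)-\Psi_n(x)|}{\log n}=1-\frac{p^*}2.
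\]
\end{itemize}
\end{theorem}

If all $\beta_i$ vanish and $\epsilon_0\in\{0,\pm1\}$ has an atom at zero, then $S_n$ and $D$ are purely atomic. In that case $\liminf_{\xi\to\infty}\rho(\xi)=0$, so one cannot take $\theta=0$ in \eqref{eq:Cinf}.

For symmetric innovations, one may add an arbitrary drift. This covers log-prices.

\begin{corollary}\label{cor:drift}
In Theorem \ref{thm:garch}, let $\epsilon_0$ be symmetric and $\E|Y_0|^3<\infty$. If $h$ is measurable and $X_k=Y_k+h(|Y_k|,V_k)$ satisfies Assumption \ref{ass:A}, then \eqref{eq:main} holds.
\end{corollary}

The augmented Garch model \cite{Du}, in the form treated in \cite{J23}, is
\begin{equation}\label{eq:aug}
V_k^{2\lambda}=\sum_{i=1}^{\rd}\Big(g_i(\epsilon_{k-i})+c_i(\epsilon_{k-i})V_{k-i}^{2\lambda}\Big),\qquad\lambda\ge\tfrac12,
\end{equation}
where $g_i,c_i\ge0$ are measurable and $g_{i_0}\ge\omega>0$ for some $i_0$.

\begin{theorem}\label{thm:aug}
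Let $V_k$ be given by \eqref{eq:aug} and be non-constant. If $c_\rd(\epsilon_0)>0$ almost surely, then both conclusions of Theorem \ref{thm:garch} hold.
\end{theorem}

The condition on $c_\rd$ cannot be omitted here, as the next example shows. We do not classify the augmented models that violate it.

\begin{example}\label{ex:sharp}
Let $\theta>0$ and $q=2^{-\theta}$. Let $\P(\epsilon_0=1)=\P(\epsilon_0=-1)=q/2$, $\P(\epsilon_0=0)=1-q$, and
\[
V_k=1+\tfrac12|\epsilon_{k-1}|V_{k-1}.
\]
The returns are bounded, $\vartheta_k(p)$ decays geometrically for every $p$, and $\liminf_{\xi\to\infty}\xi^\theta\rho(\xi)>0$. Thus \eqref{eq:main} holds if $\theta(p-3)<2$. On the other hand, $S_n$ has an atom of size at least $cn^{-1/2-1/\theta}$, so \eqref{eq:main} fails if $\theta(p-3)\ge2$.
\end{example}

\subsection{Iterated random functions}

We now allow general observables. Let $\mathcal Z$ be a closed interval. Let $F_e:\mathcal Z\to\mathcal Z$ and $G_e:\mathcal Z\to\R$ be $C^1$ maps that depend measurably on $e$, and consider
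\[
Z_k=F_{\epsilon_k}(Z_{k-1}),\qquad X_k=G_{\epsilon_k}(Z_{k-1})-\E G_{\epsilon_1}(Z_0).
\]

\begin{assumption}\label{ass:irf}
Let $p\ge3$, $a\ge0$ and $q=p(1+a)$. For all $z\in\mathcal Z$,
\[
\ell_e\le|F_e'(z)|\le L_e,\qquad|G_e(z)|\le M_e(1+|z|)^{1+a},\qquad|G_e'(z)|\le M_e(1+|z|)^a.
\]
Moreover $\|L_{\epsilon_0}\|_q<1$, $\E|\log\ell_{\epsilon_0}|<\infty$, $M_{\epsilon_0}\in L^p$, and $F_{\epsilon_0}(z_*)\in L^q$ for some $z_*\in\mathcal Z$.
\end{assumption}

There is then a stationary solution $Z_k\in L^q$, see \cite{WS}. Write $Z_k(y)$ for the chain started from $Z_0(y)=y$, and put
\[
H(y)=\sum_{k\ge1}\frac{d}{dy}G_{\epsilon_k}\big(Z_{k-1}(y)\big).
\]

\begin{theorem}\label{thm:irf}
Suppose that Assumption \ref{ass:irf} holds, that $Z_0$ is non-constant, and that $\operatorname{Var}H(y_0)>0$ for some $y_0$ in the support of $Z_0$. Then \eqref{eq:Cinf} and \eqref{eq:main} hold.
\end{theorem}

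The variance condition is an analogue of uniform non-integrability \cite{Do}. For returns, $G_e(z)=ev(z)$, it holds as soon as $v'(y_0)\ne0$, because $\E[H(y)\mid\epsilon_1]=\epsilon_1v'(y)$. Suppose instead that $H$ is non-random on all of $\mathcal Z$, and let $U'=H$. Then $G_e(y)+U(F_e(y))-U(y)$ has zero derivative in $y$, so $X_k$ is an i.i.d.\ sequence plus a telescoping term.

\begin{example}\label{ex:price}
In \eqref{eq:garch}, let $\rd=1$, $\alpha_1,\beta_1>0$, let $\epsilon_0^2$ be non-constant, and let $\|\alpha_1\epsilon_0^2+\beta_1\|_p<1$ for some $p\ge3$. Then \eqref{eq:main} holds for the centred log-price increments $X_k=Y_k-(V_k^2-\E V_0^2)/2$. No symmetry is needed.
\end{example}

\subsection{Functions of linear processes}

In the last two classes the memory may decay polynomially. We call a non-increasing sequence $(\bar a_j)$ \emph{$p$-regular} if
\[
0<\bar a_j=O(j^{-b})\ \text{ for some }b>p-1,\qquad\text{and}\qquad\frac{\log\bar a_{j+1}}{\log\bar a_j}\to1.
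\]
Let $V_k=v(G_k)$, where $G_k=\sum_{i\ge1}a_ic(\epsilon_{k-i})$, $c(\epsilon_0)$ is centred and non-constant, and $v\in C^1(\R)$. The exponential Garch model is of this type.

\begin{theorem}\label{thm:linear}
Let $p\ge3$, $\epsilon_0\in L^p$ and $c(\epsilon_0)\in L^{2p}$. Suppose that $\P(v'(G_0)\ne0)>0$ and that $|v'|\le\Gamma$ for a convex function $\Gamma$ with $\Gamma(G_0)\in L^{2p}$. If $\bar a_j=(\sum_{i\ge j}a_i^2)^{1/2}$ is $p$-regular, then \eqref{eq:Cinf} and \eqref{eq:main} hold.
\end{theorem}

\subsection{Volterra processes}

Let $V_k=\sum_Ja_J\prod_{i\in J}\epsilon_{k-i}$, where $J$ runs over the subsets of $\{1,2,\dots\}$ with at most $d$ elements, and $\sum_Ja_J^2<\infty$.

\begin{theorem}\label{thm:volterra}
Let $p\ge3$ and $\epsilon_0\in L^p$. If $\bar a_j=(\sum_{\max J\ge j}a_J^2)^{1/2}$ is $p$-regular, then \eqref{eq:Cinf} and \eqref{eq:main} hold.
\end{theorem}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:small} and \ref{thm:converse}}\label{sec:proofs}

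Write $\vartheta_k=\vartheta_k(p)$ and $\dist x=|e^{\ic x}-1|$. We have
\[
\dist{x+y}\le\dist x+\dist y,\qquad |x|/2\le\dist x\ \ (|x|\le1),\qquad\dist x\le|x|,\qquad\E\dist{\xi D}^2=2\rho(\xi).
\]
Put $X_{k,m}=\E[X_k\mid\epsilon_{k-m+1},\dots,\epsilon_k]$ and $S_{n,m}=\sum_{k=1}^nX_{k,m}$. By Jensen's inequality, $\|X_k-X_{k,m}\|_p\le\vartheta_m$. Hence resampling any innovations with indices at most $k-m$ changes $X_k$ by at most $2\vartheta_m$ in $L^p$. In particular, $\|X_k-X'_k\|_p\le2\vartheta_k$, and $\vartheta_k\le2\vartheta_m$ for $k\ge m$.

The projection $(\E_{\EE_0}-\E_{\EE_{-1}})X_k$ equals $\E_{\EE_0}(X_k-X_k')$, and the corresponding projection of $X_{k,m}$ is a conditional expectation of it. The standard decomposition into such projections and Burkholder's inequality (see \cite{Wu}) give
\begin{equation}\label{eq:moments}
\|S_n\|_p+\|S_{n,m}\|_p\le C\sqrt n,\qquad\|S_n-S_{n,m}\|_p\le n\vartheta_m,\qquad\kappa_{2,n}\to\sd^2=\|\E_{\EE_0}D\|_2^2.
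\end{equation}

\begin{lemma}\label{lem:basic}
\emph{(i)} Assumption \ref{ass:A} and \emph{(C1)} imply $\sd^2>0$.

\emph{(ii)} The hypotheses of the main theorem of \cite{J23} imply Assumptions \ref{ass:A} and \ref{ass:C} with $p=b=3$.
\end{lemma}

\begin{proof}
(i) Let $U_k=\sum_{l>k}\E_{\EE_k}X_l\in L^2$. Then $X_0+U_0-U_{-1}=\E_{\EE_0}D$. If $\sd=0$, then $X_k=U_{k-1}-U_k$. Hence $\sum_{k=0}^N(X_k-X_k')=U_N'-U_N\to0$ in $L^2$, and $D=0$. This contradicts (C1).

(ii) In \cite{J23} one has $\sum k^2\vartheta_k(3)<\infty$. Since $\vartheta_k\le2\vartheta_m$ for $k\ge m$, this gives $\vartheta_k(3)=O(k^{-3})$. The small ball condition there concerns the $\sigma$-algebra $\mathcal G$ generated by $(\epsilon_k)_{k\ge1}$ and auxiliary variables, which we take to be independent of $(\epsilon_k)_{k\in\Z}$ and $\epsilon_0'$. For each $\delta>0$ it provides $\mathcal G$-measurable $X_k^+$ such that $\sum_{k\ge1}\E_{\mathcal G}|X_k-X_k^+|\le\delta$ with positive probability. On that event, $\E_{\mathcal G}|D-(X_0-X_0')|\le2\delta$.

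Suppose that $\rho(\xi)=0$ for some $\xi\neq0$. As $X_0-X_0'$ is independent of $\mathcal G$, we get $\E\dist{\xi(X_0-X_0')}\le2\delta|\xi|$ for every $\delta$. Thus $|\E_{\EE_{-1}}e^{\ic\xi X_0}|=1$ almost surely, which the non-lattice condition of \cite{J23} excludes.
\end{proof}

For a $C^1$ function $f$, put $[f](t)=|f(t)|+|tf'(t)|$. Note that $[fg]\le[f][g]$. For $Z\in L^p$, let
\[
R_Z(t)=\log\E e^{\ic tZ}-\sum_{j=1}^s\cum_j(Z)\frac{(\ic t)^j}{j!},
\]
with the continuous branch of the logarithm.

\begin{lemma}\label{lem:taylor}
We have $[R_Z](t)=o(|t|^p)$ as $t\to0$. Moreover, there are $c,C$, depending only on $p$, such that for $\|Z\|_p,\|\tilde Z\|_p\le\sigma$, $|t|\sigma\le c$ and $j\le s$,
\[
[R_Z-R_{\tilde Z}](t)\le C|t|^p\sigma^{p-1}\|Z-\tilde Z\|_p,\qquad|\cum_j(Z)-\cum_j(\tilde Z)|\le C\sigma^{j-1}\|Z-\tilde Z\|_p.
\]
\end{lemma}

\begin{proof}
By scaling, take $\sigma=1$. For $c\le1$, consider the functions $f=\sum_{j=0}^sf_jt^j+\hat f\in C^1[-c,c]$ with $[\hat f](t)=o(|t|^p)$, normed by
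\[
\|f\|=\sum_{j=0}^s|f_j|c^j+\sup_{0<|t|\le c}[\hat f](t)\,(c/|t|)^p.
\]
They form a Banach space. Since $s+1>p$, we have $\|fg\|\le C\|f\|\|g\|$ with $C$ independent of $c$.

Let $E(x)=e^{\ic x}-\sum_{j\le s}(\ic x)^j/j!$. For $l=0,1,2$, the derivative $E^{(l)}(x)$ is bounded by $C|x|^{p-l}$, and it is $o(|x|^{p-l})$ at zero. By dominated convergence, the characteristic function $\phi_Z$ belongs to our space. By the mean value theorem and H\"older's inequality, $\|\phi_Z-\phi_{\tilde Z}\|\le Cc\|Z-\tilde Z\|_p$. In particular, $\|\phi_Z-1\|\le Cc$.

For small fixed $c$, the logarithmic series therefore converges in norm, and $\|\log\phi_Z-\log\phi_{\tilde Z}\|\le C\|Z-\tilde Z\|_p$. The non-polynomial part of $\log\phi_Z$ is $R_Z$, so all claims follow.
\end{proof}

Put $f_{k,m}(t)=\E e^{\ic tS_{k,m}}$, and define the increments
\[
d_k=R_{S_{k+1}}-R_{S_k},\qquad d_{k,m}=R_{S_{k+1,m}}-R_{S_{k,m}},\qquad k\ge0.
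\]
The next lemma uses a factorisation of the type introduced by Heinrich \cite{He}.

\begin{lemma}\label{lem:mdep}
Fix an integer $N\ge s$. There are $c,C$, independent of $m$, such that if $w=|t|\sqrt m\le c$, then $f_{k,m}(t)\ne0$ for all $k$, and
\[
[d_{k,m}-d_{\tilde k,m}](t)\le Cw^{N+1}\qquad\text{for all }k,\tilde k\ge Nm.
\]
For $j\le s$, the difference $\cum_j(S_{k+1,m})-\cum_j(S_{k,m})$ does not depend on $k\ge Nm$.
\end{lemma}

\begin{proof}
Let $B_0=X_{0,m}$. For $i\ge1$, let $B_i$ be the sum of $X_{j,m}$ over $j\in((i-1)m,im]\cap[1,k]$. Put $\zeta_i=e^{\ic tB_i}-1$, so that $[\zeta_i]\le2|tB_i|$. For each $i\ge1$, the families $(\zeta_l)_{l<i}$ and $(\zeta_l)_{l>i}$ are independent. Applying the Cauchy--Schwarz inequality to the odd and the even factors, we see that $w_{i,l}=\E\zeta_i\cdots\zeta_{i+l-1}$ satisfies $[w_{i,l}]\le(Cw)^l$.

Let $T_i=\E\prod_{l\ge i}(1+\zeta_l)$. Expand the product and sort the terms by the maximal run of consecutive factors that starts at $i$. This gives $T_i=T_{i+1}+\sum_{l\ge1}w_{i,l}T_{i+l+1}$. In terms of $q_i=T_{i+1}/T_i$,
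\begin{equation}\label{eq:ratio}
1/q_i=1+\sum_{l\ge1}w_{i,l}\,q_{i+1}\cdots q_{i+l}.
\end{equation}
We have $T_i=1$ for large $i$. For small $w$, backward induction shows that $T_i\ne0$ and $[q_i-1]\le1/2$ for all $i$.

Let $\tilde q_i$ be the ratios for $\tilde k$, and put $e_i=[q_i-\tilde q_i]\le1$. The blocks $B_0,\dots,B_N$ are the same for $k$ and $\tilde k$. So \eqref{eq:ratio} yields, for $i\le N$,
\[
e_i\le C\sum_{l=1}^{N+1-i}w^l(e_{i+1}+\dots+e_{i+l})+Cw^{N+2-i}.
\]
A second backward induction gives $e_i\le Cw^{N+1-i}$.

By stationarity, $q_0=f_{k,m}/f_{k+1,m}$. Hence
\[
\Big[\log\frac{f_{k+1,m}}{f_{k,m}}-\log\frac{f_{\tilde k+1,m}}{f_{\tilde k,m}}\Big](t)\le Cw^{N+1}.
\]
This is $O(|t|^{s+1})$, so the Taylor polynomials of degree $s$ cancel. Both claims follow.
\end{proof}

For high frequencies we condition on all innovations outside some windows, as in \cite{GH83,J23}. Let $D_\ell$ and $D_{\ell,m}$ be the changes of $\sum_kX_k$ and $\sum_kX_{k,m}$ caused by resampling $\epsilon_1,\dots,\epsilon_\ell$. Then $D_1$ has the law of $D$, and for $\ell,m\le n$,
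\begin{equation}\label{eq:Dlm}
\|D_\ell-D_{\ell,m}\|_1\le2(\ell+m)\vartheta_m+2\sum_{k\ge m}\vartheta_k\le Cnm^{-b}.
\end{equation}

\begin{lemma}\label{lem:windows}
If $L=\lfloor n/(\ell+2m)\rfloor\ge3$, then $|f_{n,m}(t)|+|f'_{n,m}(t)|\le Cn\,(\E\cos tD_{\ell,m})^{(L-2)/2}$.
\end{lemma}

\begin{proof}
For $i\le L$, let $I_i=\{1,\dots,\ell\}+(i-1)(\ell+2m)$, and let $U_i$ be the sum of $X_{k,m}$ over $k\in I_i+[0,m)$. The variable $U_i$ depends only on the innovations in $I_i+(-m,m)$, and these enlarged windows are disjoint. The sum $S_{n,m}-U_i$ does not involve the innovations in $I_i$.

Let $\mathcal H$ be generated by the innovations outside $\bigcup_iI_i$. Then $|\E_{\mathcal H}e^{\ic tS_{n,m}}|=\prod_i|\E_{\mathcal H}e^{\ic tU_i}|$. The factors are independent, and each has second moment $\E\cos tD_{\ell,m}$. This bounds $f_{n,m}$.

For the term $\E X_{k,m}e^{\ic tS_{n,m}}$ of the derivative, first discard the at most two windows whose enlargement meets $(k-m,k]$. Then $X_{k,m}$ is $\mathcal H$-measurable, and the Cauchy--Schwarz inequality applies.
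\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau=\theta(p-3)/2$, with $\tau=0$ if $p=3$. Choose $\eta\in(0,1/4)$ with $b(1-\tau-\eta)\ge p-1+\eta$, and put $m=\lfloor n^{1-\tau-\eta}\rfloor$. Then
\begin{equation}\label{eq:m}
n\vartheta_m\le Cnm^{-b}\le Cn^{2-p-\eta}.
\end{equation}
If $|t|\le n^{-1/2+\eta/4}$, then $|t|\sqrt m\le n^{-\eta/4}$. So for a large fixed $N$, and all large $n$, Lemma \ref{lem:mdep} gives
\begin{equation}\label{eq:stab}
[d_{k,m}-d_{\tilde k,m}](t)\le Cn^{-\eta}|t|^p,\qquad k,\tilde k\ge Nm,\quad|t|\le n^{-1/2+\eta/4}.
\end{equation}

\emph{Step 1: the increments.} By Lemma \ref{lem:taylor}, \eqref{eq:moments} and \eqref{eq:m}, there is $c_0>0$ such that
\begin{equation}\label{eq:trunc}
[d_k-d_{k,m}](t)\le C|t|^pn^{(p-1)/2}\,n\vartheta_m\le Cn^{-\eta}|t|^p,\qquad k\le n,\quad|t|\sqrt{k+1}\le c_0.
\end{equation}
Together with \eqref{eq:stab}, this gives $[d_n-d_{\lceil n/2\rceil}](t)\le Cn^{-\eta}|t|^p$ for large $n$ and $|t|\sqrt{n+1}\le c_0$. The restriction on $t$ persists when $n$ is decreased. Halving repeatedly, we obtain for every large $n_0$
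\[
[d_n](t)\le\max_{k\le n_0}[d_k](t)+Cn_0^{-\eta}|t|^p.
\]
The maximum is $o(|t|^p)$ by Lemma \ref{lem:taylor}. Letting $t\to0$ and then $n_0\to\infty$, we conclude that
\begin{equation}\label{eq:incr}
\sup\big\{[d_k](t):\,|t|\sqrt{k+1}\le c_0\big\}=o(|t|^p)\qquad\text{as }t\to0.
\end{equation}
The same halving argument, with the statements on cumulants in Lemmas \ref{lem:taylor} and \ref{lem:mdep}, shows that $\cum_j(S_{n+1})-\cum_j(S_n)$ is bounded for $j\le s$. Hence so is $\kappa_{j,n}$.

\emph{Step 2: low frequencies.} Let $u=t\sqrt n$ and $|u|\le n^{\eta/4}$. By \eqref{eq:trunc} and \eqref{eq:incr}, $[d_{k,m}](t)=o(1)|t|^p$ uniformly in $k\le Nm$ and in $u$, as $n\to\infty$. By \eqref{eq:stab}, this extends to all $k$. Summing over $k<n$ gives
\[
[R_{S_{n,m}}](t)=o(n^{1-p/2})|u|^p.
\]
By Lemma \ref{lem:taylor} and \eqref{eq:m}, the cumulants of $S_{n,m}/\sqrt n$ and $S_n/\sqrt n$ up to order $s$ differ by $O(n^{3/2-p-\eta})$. Therefore $\phi_{n,m}(u)=f_{n,m}(u/\sqrt n)$ satisfies
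\[
\phi_{n,m}(u)=e^{-\kappa_{2,n}u^2/2+Q(u)+\mathcal R(u)},\qquad Q(u)=\sum_{j=3}^s\frac{\kappa_{j,n}(\ic u)^j}{j!\,n^{j/2-1}},\qquad[\mathcal R](u)=o(n^{1-p/2})(u^2+|u|^p).
\]
In this range, $[Q]+[\mathcal R]=o(1)u^2$. We have $[e^{Q+\mathcal R}-e^Q]\le[\mathcal R]e^{[Q]+[\mathcal R]}$. Truncating the expansion of $e^Q$ after the power $n^{-(s-2)/2}$ costs at most $Cn^{-(s-1)/2}(|u|^3+|u|^C)e^{o(1)u^2}$ in $[\,\cdot\,]$. Since $s-1>p-2$, and $\sd>0$ by Lemma \ref{lem:basic},
\begin{equation}\label{eq:low}
[\phi_{n,m}-\psi_n](u)=o(n^{1-p/2})\,u^2e^{-\sd^2u^2/4},\qquad|u|\le n^{\eta/4}.
\end{equation}

\emph{Step 3: high frequencies.} Fix $B\ge1$ and let $T=Bn^{p/2-1}$. We claim that
\begin{equation}\label{eq:high}
|\phi_{n,m}(u)|+|\phi_{n,m}'(u)|\le Cn\exp(-cn^{\eta/2}),\qquad n^{\eta/4}\le|u|\le T.
\end{equation}
For $t=u/\sqrt n$ in this range, \eqref{eq:Dlm} and \eqref{eq:m} give
\[
|\E\cos tD_{\ell,m}-\E\cos tD_\ell|\le CB/n.
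\]

Since $\sum\vartheta_k<\infty$, the variable $D_\ell$ is within a bounded $L^3$ distance of the difference of two independent copies of $S_\ell$. So for large $\ell$, we have $\E D_\ell^2\ge\sd^2\ell$ and $\E|D_\ell|^3\le C\ell^{3/2}$. We use the inequality
\begin{equation}\label{eq:cos}
1-\cos x\ge x^2/2-|x|^3/6.
\end{equation}
It provides $c_1,t_0>0$ such that $1-\E\cos tD_\ell\ge c$ for $|t|\le t_0$ and $\ell=\lfloor c_1/t^2\rfloor$. Here $\ell\le c_1n^{1-\eta/2}$, so Lemma \ref{lem:windows} applies with $L\ge cn^{\eta/2}$.

For $|t|\ge t_0$, take $\ell=1$. By Assumption \ref{ass:C} and the continuity of $\rho$, we have $\rho(t)\ge cn^{-\tau}$, where $\tau<1$ and $c$ depends on $B$. Now $L\ge cn^{\tau+\eta}$, and Lemma \ref{lem:windows} again gives \eqref{eq:high}.

\emph{Step 4: smoothing.} Let $\phi_n$ be the characteristic function of $Z=S_n/\sqrt n$, and put $\tilde Z=S_{n,m}/\sqrt n$. We have
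\[
\frac{\phi_n(u)-\phi_{n,m}(u)}u=\ic\int_0^1\E(Z-\tilde Z)e^{\ic u(\tilde Z+v(Z-\tilde Z))}\,dv.
\]
So this function and its derivative are bounded by $C\|Z-\tilde Z\|_2\le Cn^{3/2-p-\eta}=o(n^{1-p/2}/T)$. The function $\psi_n$ and its derivative are exponentially small for $|u|\ge n^{\eta/4}$. With \eqref{eq:low} and \eqref{eq:high}, it follows that $h(u)=(\phi_n(u)-\psi_n(u))/u$ satisfies
\[
\|h\|_{L^1[-T,T]}+\|h\|_{L^2[-T,T]}+\|h'\|_{L^2[-T,T]}=o(n^{1-p/2}).
\]

Let $\Delta=F_n-\Psi_n$. Esseen's smoothing inequality \cite[Chapter V]{Pe} gives $\sup|\Delta|\le C\|h\|_{L^1[-T,T]}+C/T$.

For the integral, take a Schwartz function $K$ with integral one and Fourier transform supported in $[-1,1]$, and put $K_T(x)=TK(Tx)$. The total variation of $\Delta$ is bounded, so $\|\Delta-\Delta*K_T\|_{L^1}\le C/T$. The Fourier transform of $\Delta$ is $\ic h$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
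\[
\|\Delta*K_T\|_{L^1}\le C\big(\|h\|_{L^2[-T,T]}+\|h'\|_{L^2[-T,T]}\big).
\]
The constants in the terms $C/T$ do not depend on $B$. Letting $n\to\infty$ and then $B\to\infty$ proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We have $\rho(\xi)\ge1-\E|\E_\FF e^{\ic\xi D}|\ge\frac12\E(1-|\E_\FF e^{\ic\xi D}|^2)$. Apply \eqref{eq:cos} to the difference of two conditionally independent copies of $\bar D$. For $\xi>0$, this gives
\[
1-|\E_\FF e^{\ic\xi D}|^2\ge\xi^2\E_\FF\bar D^2-\tfrac43\xi^3\E_\FF|\bar D|^3.
\]
The left side is non-negative, so we may integrate over $\Ac$ only. Let $\delta<1/2$, and choose $r$ with $\xi r^{1-2\delta}=1/2$. For large $\xi$,
\[
\rho(\xi)\ge\tfrac16r^\delta\xi^2r^{2+\delta}=\tfrac1{24}(2\xi)^{-6\delta/(1-2\delta)}.
\]
As $\delta$ is arbitrary, \eqref{eq:Cinf} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
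Let $m=\lfloor n^\delta\rfloor$ and $x=n^{1/2+\delta}$. The $L^1$ norms of $S_n-S_{n,m}$ and $D_1-D_{1,m}$ decay faster than every power of $n$. In particular, $\P(|S_{n,m}|>2x)\le Cn^{1-p/2}$.

Resample all windows in the proof of Lemma \ref{lem:windows}, with $\ell=1$. This changes $S_{n,m}$ by a sum of $L\ge cn^{1-\delta}$ independent copies of the symmetric variable $D_{1,m}$. By L\'evy's inequality for the largest summand,
\[
1-\big(1-\P(|D_{1,m}|>4x)\big)^L\le4\P(|S_{n,m}|>2x)\le Cn^{1-p/2}.
\]
Hence $\P(|D|>5n^{1/2+\delta})\le Cn^{\delta-p/2}$. Since $\delta$ is arbitrary, the claim follows.
\end{proof}

\section{Proofs for the volatility models}\label{sec:proofs:vola}

Let $\FF_j=\sigma(\EE_j,\epsilon_0')$ for $j\ge0$. If $X_k=Y_k$ and $\FF=\FF_\tau$ for a bounded stopping time $\tau$, then
\begin{equation}\label{eq:mart}
\bar D=\sum_{k>\tau}\epsilon_k(V_k-V_k'),\qquad\E_\FF\bar D^2=\E\epsilon_0^2\;\E_\FF\sum_{k>\tau}(V_k-V_k')^2.
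\end{equation}
Moreover, $\E_{\EE_0}D=Y_0$.

\subsection{Proofs of Theorems \ref{thm:garch} and \ref{thm:aug}}

The model \eqref{eq:garch} is the case $\lambda=1$ of \eqref{eq:aug}. Put $\nu=1/(2\lambda)\le1$, $q=p\nu$ and $W_k=V_k^{2\lambda}$. By independence, $\epsilon_0\in L^p$ and $W_0\in L^q$. Moving the constant $\omega$ from $g_{i_0}$ to $g_\rd$, we may assume that $g_\rd\ge\omega$.

\paragraph{Dependence.} Define $Z_k\in\R^\rd$ by
\[
Z_k^i=\sum_{l=i}^\rd\big(g_l(\epsilon_{k+i-l})+c_l(\epsilon_{k+i-l})W_{k+i-l}\big).
\]
Then $Z_k^1=W_{k+1}$ and $\omega\le Z_k^i\le W_{k+i}$. With $g=(g_1,\dots,g_\rd)$ and the convention $z^{\rd+1}=0$,
\[
Z_k=A(\epsilon_k)Z_{k-1}+g(\epsilon_k),\qquad(A(e)z)^i=c_i(e)z^1+z^{i+1}.
\]
Let $|\cdot|$ denote the sum of the absolute values of the entries, and let $\Pi_k=A(\epsilon_k)\cdots A(\epsilon_1)$.

The vector $A(\epsilon_0)\cdots A(\epsilon_{1-k})Z_{-k}$ is the tail of the series that defines $Z_0$. It tends to zero and is dominated by $Z_0\in L^q$. As all entries of $Z_{-k}$ are at least $\omega$, the numbers $\E|\Pi_k|^q$ are finite and tend to zero. They are submultiplicative, so
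\begin{equation}\label{eq:geom}
\E|\Pi_k|^q\le Ce^{-ck}.
\end{equation}
Since $|V_k-V_k^*|^p\le|\Pi_{k-1}|^q|Z_0-Z_0^*|^q$, the coefficients $\vartheta_k(p)$ decay geometrically.

It remains to prove \eqref{eq:Cinf}. Indeed, Theorem \ref{thm:main} then gives (i) and the upper bound in (ii). If the upper limit in (ii) were smaller than $1-p^*/2$, Theorem \ref{thm:converse} would show that $D$, and hence $Y_0=\E_{\EE_0}D$, has a moment of order greater than $p^*$.

Put $z_k=Z_k-Z_k'=\Pi_kz_0$. We have $\P(z_0\ne0)>0$. Otherwise $Z_0$ would be a function of $Z_{-1}$, hence of $Z_{-k}$ for every $k$, and so constant by the zero-one law.

\paragraph{Case 1: the memory is never erased.} Suppose that there is a function $\sigma$, with $\sigma(\epsilon_0)>0$ almost surely, such that
\begin{equation}\label{eq:nocollapse}
|z_k|\ge\sigma(\epsilon_k)|z_{k-1}|,\qquad k\ge1.
\end{equation}
This holds in Theorem \ref{thm:aug}, because $\det A(e)=\pm c_\rd(e)$. In \eqref{eq:garch}, the entries $z_0^i=\alpha_i(\epsilon_0^2-\epsilon_0'^2)W_0$ have a common sign. So \eqref{eq:nocollapse} holds with $\sigma=\min\{1,\sum_ic_i\}$, unless all $\beta_i$ vanish and $\P(\epsilon_0=0)>0$. That exception is Case 2.

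We verify Assumption \ref{ass:S}. Let $\delta\in(0,1)$, and let $r$ be small. By \eqref{eq:geom}, there is $C_1$ such that $\P(|z_J|>r)\le r$ for $J=\lceil C_1\log(1/r)\rceil$. Choose $\sigma_0>0$ with $\P(\sigma(\epsilon_0)\ge\sigma_0)^{C_1}\ge e^{-\delta/2}$. Then
\[
\P\big(|z_0|>r,\ \sigma(\epsilon_k)\ge\sigma_0\text{ for }1\le k\le J\big)\ge cr^{\delta/2},\qquad
\P\Big(\max_{0\le k\le J}\big(|Z_k|+|Z_k'|\big)>r^{-\delta/q}\Big)\le CJr^\delta.
\]
Let $\tau=\min\{k\ge0:|z_k|\le r\}\wedge J$ and $\FF=\FF_\tau$. By the above and \eqref{eq:nocollapse}, the event
\[
\Ac=\big\{\sigma_0r\le|z_\tau|\le r,\ |Z_\tau|+|Z_\tau'|\le r^{-\delta/q}\big\}\in\FF
\]
has probability at least $r^\delta$ for small $r$.

For the lower bound on $\Ac$, note that
\[
z_\tau^i=(W-W')_{\tau+i}-\sum_{l=1}^{i-1}c_{i-l}(\epsilon_{\tau+l})(W-W')_{\tau+l},\qquad i\le\rd.
\]
With a fixed positive conditional probability, all $g_i,c_i$ are bounded by a fixed constant at the next $\rd$ innovations. In that case, some $i\le\rd$ satisfies $|W_{\tau+i}-W'_{\tau+i}|\ge cr$, while $W_{\tau+i},W'_{\tau+i}\le Cr^{-\delta/q}$. Thus $|V_{\tau+i}-V'_{\tau+i}|\ge cr^{1+\delta/q}$, and \eqref{eq:mart} gives $\E_\FF\bar D^2\ge cr^{2+2\delta/q}$.

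For the upper bound, let $\pi_k$ be the first row of $A(\epsilon_{\tau+k})\cdots A(\epsilon_{\tau+1})$, $k\ge0$. The variables $W_{\tau+k+1}$ and $W'_{\tau+k+1}$ are both at least $\omega|\pi_k|$, and they differ by at most $|\pi_k|r$. By the mean value theorem,
\[
|V_{\tau+k+1}-V'_{\tau+k+1}|\le C|\pi_k|^\nu r.
\]
Now \eqref{eq:mart}, \eqref{eq:geom} and Minkowski's inequality give $\E_\FF|\bar D|^3\le Cr^3$. Since $\delta$ is arbitrary, Assumption \ref{ass:S} holds, and Theorem \ref{thm:small} yields \eqref{eq:Cinf}.

\paragraph{Case 2: Arch with an atom at zero.} We need the following lemma. It produces a number of any prescribed size $r$ from coefficients of size $r^{-\delta}$ and scales no smaller than about $r^\delta$.

\begin{lemma}\label{lem:dirichlet}
Let $0<\lambda_0<\lambda_1<1$ and $\delta\in(0,1)$. There is an integer $K=K(\delta)$ such that, for every $C_0\ge1$, there are $c,C,r_0>0$ with the following property. Let $y_0,\dots,y_K\in[0,C_0]$ have mutual distances at least $1/C_0$, and let $b_0,\dots,b_K\in[1,C_0]$. Let $t_0=1$ and $\lambda_0\le t_{j+1}/t_j\le\lambda_1$ for $j\ge0$. Then for each $r\le r_0$, there are integers $|a_u|\le r^{-\delta}$ and an index $j\le\delta\log r/\log\lambda_1+K+1$ such that
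\[
cr\le\Big|\sum_{u=0}^Ka_ub_u\sqrt{1+t_jy_u}\Big|\le Cr.
\]
\end{lemma}

\begin{proof}
Let $M=\lceil2/\delta\rceil$, and choose $K$ with $\delta(K+1)>2M$. For an integer vector $a$, put $\mu_m=\sum_ua_ub_uy_u^m$. There are at least $r^{-\delta(K+1)}$ vectors with $0\le a_u\le r^{-\delta}$. Their images $(\mu_0,\dots,\mu_{M-1})$ lie in $Cr^{-2M}$ cubes of side $r$. For small $r$, the box principle therefore gives $a\ne0$ with $|a_u|\le r^{-\delta}$ and $|\mu_m|\le r$ for $m<M$.

For this $a$, define
\[
\Lambda(t)=\sum_ua_ub_u\sqrt{1+ty_u},\qquad Q(t)=\sum_{m=0}^K\binom{1/2}m\mu_mt^m,\qquad\mathcal N(t)=\max_{m\le K}|\mu_m|t^m.
\]
Inverting the Vandermonde matrix gives $\mathcal N(1)\ge c\max_u|a_u|\ge c$. Hence $|\mu_m|\le CC_0^m\mathcal N(1)$ for all $m$. Also $\mathcal N(t)\ge t^K\mathcal N(1)$ for $t\le1$. The binomial series now shows that, for $t\le1/(2C_0)$,
\begin{equation}\label{eq:tail}
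|\Lambda(t)-Q(t)|\le Ct^{K+1}\mathcal N(1)\le Ct\,\mathcal N(t).
\end{equation}

If $t\le r^\delta$, then $\mathcal N(t)\le\max\{r,Cr^{\delta M-\delta}\}\le r$ for small $r$. Let $i$ be the first index with $\mathcal N(t_i)\le r$. Then $1\le i\le\delta\log r/\log\lambda_1+1$, and
\[
\lambda_0^Kr\le\lambda_0^K\mathcal N(t_{i-1})\le\mathcal N(t_i)\le r,\qquad t_i\le Cr^{1/K}.
\]
The $K+1$ points $t_j/t_i$, $i\le j\le i+K$, lie in $[\lambda_0^K,1]$, with mutual distances at least $\lambda_0^K(1-\lambda_1)$. None of the coefficients $\binom{1/2}m$ vanishes. By Lagrange interpolation, $|Q(t_j)|\ge c\,\mathcal N(t_i)$ for one of these $j$. Clearly also $|Q(t_j)|\le C\mathcal N(t_i)$. As $t_i\to0$ when $r\to0$, the claim follows from \eqref{eq:tail}.
\end{proof}

Assume now that all $\beta_i$ vanish and that $\P(\epsilon_0=0)>0$. Reducing $\rd$, we may assume that $\alpha=\alpha_\rd>0$. Let $E\subset\R\setminus\{0\}$ be a compact set with $\P(\epsilon_0\in E)>0$, to be chosen below. Let $e_0,e_1,\dots$ be i.i.d.\ with the law of $\epsilon_0$ conditioned on $E$, and put
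\[
A_i=\alpha e_i^2,\qquad P_j=A_1\cdots A_j,\qquad x_j=1+P_1+\dots+P_j,
\]
with $P_0=x_0=1$.

Consider the event on which $\epsilon_0'=0$, the innovations $\epsilon_{-i\rd}$, $0\le i\le j$, lie in $E$, and all other $\epsilon_k$ with $-(j+1)\rd\le k\le\rd$ vanish. Its probability is at least $c^{j+1}$. On this event, $Y_k=Y_k'$ for all $k\ge1$, so $D=\epsilon_0V_0$. Given the event, $D$ has the law of $e_0\sqrt{\omega x_j}$. Consequently
\begin{equation}\label{eq:words}
\E\big\langle\xi e_0\sqrt{\omega x_j}\big\rangle^2\le C^{j+1}\rho(\xi),\qquad j\ge0,
\end{equation}
where $C$ does not depend on $j$ or $\xi$. There are three possibilities.

(a) \emph{$\P(0<\alpha\epsilon_0^2<1)>0$.} Choose $E$ such that $\underline A\le A_i\le\overline A$, with $0<\underline A\le\overline A<1$. Let $(\tilde A_i,\tilde P_i)$ be an independent copy of $(A_i,P_i)$, also independent of $e_0$. Put
\[
y_u=\tilde P_1+\dots+\tilde P_u,\qquad b_u=1,\qquad t_j=P_j/x_j.
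\]
Then $t_{j+1}/t_j\in[\underline A/2,\overline A]$. The variable $x_jb_u^2(1+t_jy_u)=x_j+P_jy_u$ has the law of $x_{j+u}$.

(b) \emph{$\P(\alpha\epsilon_0^2>1)>0$.} Choose $E$ such that $1<\underline A\le A_i\le\overline A$. With $\tilde P_i$ as before, put
\[
y_u=1/\tilde P_1+\dots+1/\tilde P_u,\qquad b_u=\tilde P_u^{1/2},\qquad t_j=1/x_j.
\]
From $P_j\le x_j\le P_j\underline A/(\underline A-1)$ we get $t_j/t_{j+1}\in[\underline A,1+\overline A]$. The variable
\[
x_jb_u^2(1+t_jy_u)=1+\tilde A_u\big(1+\tilde A_{u-1}(\cdots(1+\tilde A_1x_j))\big)
\]
again has the law of $x_{j+u}$.

In both (a) and (b), Lemma \ref{lem:dirichlet} applies to every realisation, with non-random constants, and $\lambda_0,\lambda_1$ do not depend on $\delta$. Let $J$ be the integer part of its bound on $j$. For small $r$, we have $1\le\sqrt{x_j}\le r^{-C_2\delta}$ for all $j\le J$, with $C_2$ independent of $\delta$. Let $\delta$ be small, and put
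\[
\xi=r^{-1+(C_2+1)\delta},\qquad\Theta_{j,u}=\xi e_0\sqrt{\omega x_j}\,b_u\sqrt{1+t_jy_u}.
\]
For the integers $a_u$ and the index $j$ of the lemma, $cr^{(C_2+1)\delta}\le|\sum_ua_u\Theta_{j,u}|\le Cr^\delta\le1$. By subadditivity of $\dist\cdot$, every realisation satisfies
\[
cr^{(C_2+1)\delta}\le r^{-\delta}\sum_{j\le J}\sum_{u\le K}\dist{\Theta_{j,u}}.
\]
The right side no longer involves the random choice of $a$ and $j$. Take $L^2$ norms and apply \eqref{eq:words} to each term. This gives $\rho(\xi)\ge r^{C_3\delta}$ for small $r$, with $C_3$ independent of $\delta$. Thus \eqref{eq:Cinf} holds.

(c) \emph{$\alpha\epsilon_0^2\in\{0,1\}$ almost surely.} Take $E=\{\pm\alpha^{-1/2}\}$, so that $x_j=j+1$. With $\tilde\xi=\xi\sqrt{\omega/\alpha}$, inequality \eqref{eq:words} reads $\dist{\tilde\xi\sqrt d}^2\le C^d\rho(\xi)$ for all integers $d\ge1$. We use the classical norm argument for bases of number fields, cf.\ \cite[Chapter II]{Sc}.

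Let $d$ run over the $N=2^k$ divisors of the product of the first $k$ primes. The numbers $\sqrt d$ form a basis of a number field of degree $N$. For every integer $H\ge1$, the box principle gives a non-zero $x=\sum_da_d\sqrt d$, with integers $|a_d|\le H$, such that $|x|\le C_kH^{1-N}$. The conjugates of $x$ are $O(H)$, and their product is a non-zero integer. So $|x|\ge c_kH^{1-N}$ as well.

Let $H$ be the least integer with $C_k\tilde\xi H^{1-N}\le1$. For large $\xi$, we get $c\le\dist{\tilde\xi x}\le CH\sqrt{\rho(\xi)}$, with constants depending on $k$. Thus $\rho(\xi)\ge c\,\xi^{-2/(N-1)}$. As $k$ is arbitrary, \eqref{eq:Cinf} holds. This completes the proofs of Theorems \ref{thm:garch} and \ref{thm:aug}. \qed

\subsection{Proofs of Corollary \ref{cor:drift} and Example \ref{ex:sharp}}

\begin{proof}[Proof of Corollary \ref{cor:drift}]
Let $\rho_Y$ and $\rho_X$ be the functions $\rho$ of the two processes. By the geometric decay shown above, $\xi\sum_{k>J}\|Y_k-Y_k'\|_2\le1/\xi$ for $J=\lceil C\log\xi\rceil$ and large $\xi$. Hence
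\[
\sqrt{2\rho_Y(\xi)}\le2(J+1)\|\dist{\xi Y_0}\|_2+1/\xi.
\]
By Theorem \ref{thm:garch}, the function $\E\dist{\xi Y_0}^2$ therefore satisfies \eqref{eq:Cinf}.

Changing the sign of $\epsilon_0$ preserves the law of the innovations, and changes $\sum_kX_k$ by exactly $2Y_0$. So $2Y_0$ is the difference of two variables that have the law of the $D$ belonging to $(X_k)$. This gives $\E\dist{2\xi Y_0}^2\le8\rho_X(\xi)$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Example \ref{ex:sharp}]
Let $N_k$ be the length of the run of non-zero innovations that immediately precedes time $k$. Then $V_k=2-2^{-N_k}$ and $\P(N_k\ge j)=q^j$. In particular, $\vartheta_k(p)$ decays geometrically.

On the event $\{\epsilon_0=1,\ \epsilon_0'=\epsilon_1=0,\ N_0=j\}$ we have $D=2-2^{-j}$. Comparing $j$ and $j+1$ gives $\dist{\xi2^{-j-1}}^2\le Cq^{-j}\rho(\xi)$. For $\xi\ge2$, choose $j$ with $\xi2^{-j-1}\in[1/2,1]$. Then $\rho(\xi)\ge c\xi^{-\theta}$.

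Next, let $j$ be minimal with $nq^j\le1/4$, so that $2^j\le Cn^{1/\theta}$. By a union bound and Chebyshev's inequality, $S_n\in2^{-j}\Z\cap[-4\sqrt n,4\sqrt n]$ with probability at least $1/2$. This set has at most $Cn^{1/2+1/\theta}$ points.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:irf} and Example \ref{ex:price}}

\begin{proof}[Proof of Theorem \ref{thm:irf}]
We have $\|Z_k-Z_k^*\|_q\le C\|L_{\epsilon_0}\|_q^k$. By H\"older's inequality, $\vartheta_k(p)$ decays geometrically. The $k$-th term of $H(y)$ is bounded by $M_{\epsilon_k}(1+|Z_{k-1}(y)|)^aL_{\epsilon_1}\cdots L_{\epsilon_{k-1}}$. Its supremum over a compact set of $y$ thus has geometrically decaying $L^p$ norm. Hence $H$ is continuous, both almost surely and in $L^3$.

For $\FF=\FF_j$,
\[
\bar D=\int_{Z_j'}^{Z_j}\big(H_j(y)-\E H(y)\big)\,dy,
\]
where $H_j$ is a copy of $H$ independent of $\FF_j$. So there is a neighbourhood $O$ of $y_0$ such that, on $\{Z_j,Z_j'\in O\}$,
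\begin{equation}\label{eq:irf}
\E_\FF\bar D^2\ge c|Z_j-Z_j'|^2,\qquad\E_\FF|\bar D|^3\le C|Z_j-Z_j'|^3.
\end{equation}

The event $\mathcal B=\{Z_0\ne Z_0'\}$ has positive probability, by the zero-one argument used above. On $\mathcal B$,
\[
\log|Z_j-Z_j'|=\log|Z_0-Z_0'|+\sum_{k=1}^j\Lambda_k,
\]
where $\Lambda_k$ is the logarithm of the absolute difference quotient of $F_{\epsilon_k}$ at $Z_{k-1},Z_{k-1}'$. On $\mathcal B$, the difference $\Lambda_k-\log|F'_{\epsilon_k}(Z_{k-1})|$ tends to zero in probability. Indeed, $(\epsilon_k,Z_{k-1})$ has a fixed law, $F_e'$ is continuous, and $Z_{k-1}-Z_{k-1}'\to0$. This difference is bounded by $\log(L_{\epsilon_k}/\ell_{\epsilon_k})$, which is integrable with a fixed law. So the convergence holds in $L^1$. By the ergodic theorem,
\[
\frac1j\log|Z_j-Z_j'|\to-\gamma=\E\log|F'_{\epsilon_1}(Z_0)|\in(-\infty,0)
\]
in probability on $\mathcal B$.

The variable $Z_j(z_*)$ is independent of $\mathcal B$, and $Z_j-Z_j(z_*)\to0$ in probability. As $y_0$ lies in the support of $Z_0$, the event
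\[
\Ac=\mathcal B\cap\big\{Z_j,Z_j'\in O,\ e^{-(1+\delta)\gamma j}\le|Z_j-Z_j'|\le e^{-(1-\delta)\gamma j}\big\}
\]
has probability bounded away from zero for large $j$. Take $j=\lceil\gamma^{-1}\log(1/r)\rceil$. Since $\delta$ is arbitrary, \eqref{eq:irf} gives Assumption \ref{ass:S}.
\end{proof}

\begin{proof}[Proof of Example \ref{ex:price}]
Take $Z_k=V_{k+1}^2$, $\mathcal Z=[\omega,\infty)$, $F_e(z)=\omega+(\alpha_1e^2+\beta_1)z$ and $G_e(z)=e\sqrt z-z/2$. Assumption \ref{ass:irf} holds with $a=0$. With $\Pi_k=\prod_{i=1}^k(\alpha_1\epsilon_i^2+\beta_1)$,
\[
H(y)=\frac12\sum_{k\ge1}\Pi_{k-1}\Big(\frac{\epsilon_k}{\sqrt{Z_{k-1}(y)}}-1\Big).
\]
For $\operatorname{Re}y>0$ and $k\ge2$, we have $\operatorname{Re}Z_{k-1}(y)\ge\omega$. Hence $H$ is almost surely holomorphic in that half-plane, and $2\sqrt yH(y)\to\epsilon_1$ as $y\downarrow0$.

On $\mathcal B$, the points $Z_j$ and $Z_j'$ are distinct, lie in the support of $Z_0$, and approach each other. By tightness, this support has an accumulation point in $\mathcal Z$. If $H$ were non-random on the support, two independent copies of $H$ would coincide by the identity theorem. Then $\epsilon_1$ would be constant, which is false. So Theorem \ref{thm:irf} applies.
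\end{proof}

\subsection{Proofs of Theorems \ref{thm:linear} and \ref{thm:volterra}}

It suffices to show that, for large $j$,
\begin{equation}\label{eq:three}
\|V_j-V_j^*\|_p\le C\bar a_j,\qquad\sum_{k\ge j}\|V_k-V_k'\|_2^2\ge c\,\bar a_j^2,\qquad\sum_{k\ge j}\|V_k-V_k'\|_3^2\le C\bar a_j^2,
\end{equation}
and that $V_0\in L^p$. Indeed, the first bound gives Assumption \ref{ass:A}. Let $j$ be minimal with $\bar a_j\le r$. By regularity, $\bar a_j=r^{1+o(1)}$. Take $\FF=\FF_{j-1}$, and let $\Ac$ be the whole space. Then \eqref{eq:mart}, Burkholder's inequality and the other two bounds give Assumption \ref{ass:S}.

In Theorem \ref{thm:linear}, we have $|v(x)-v(y)|\le|x-y|(\Gamma(x)+\Gamma(y))$. Moreover, $\|G_j-G_j^*\|_{2p}\le C\bar a_j$, and $G_k-G_k'=a_k\zeta$ with $\zeta=c(\epsilon_0)-c(\epsilon_0')$. H\"older's inequality gives $V_0\in L^p$ and both upper bounds in \eqref{eq:three}. For $a_k\ne0$,
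\[
\frac{V_k-V_k'}{a_k}=\zeta\int_0^1v'(G_k-xa_k\zeta)\,dx.
\]
These variables are bounded in $L^3$. As $k\to\infty$, they converge in law to $\zeta v'(G)$, where $G$ is a copy of $G_0$ independent of $\zeta$. Their second moments therefore have a positive limit, which gives the lower bound.

In Theorem \ref{thm:volterra}, consider any multilinear form of degree at most $d$ in independent copies of $\epsilon_0$. Its $L^2$ and $L^p$ norms are both comparable to the $\ell^2$ norm of its coefficients. This follows from orthogonality and $d$ applications of Burkholder's inequality. Hence $V_0\in L^p$ and $\|V_j-V_j^*\|_p\le C\bar a_j$. Likewise, $\|V_k-V_k'\|_2^2$ and $\|V_k-V_k'\|_3^2$ are comparable to $\sum_{J\ni k}a_J^2$. In the sum over $k\ge j$, every $J$ with $\max J\ge j$ is counted at least once and at most $d$ times. This proves \eqref{eq:three}. \qed

\end{document}
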